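\documentclass[oneside,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}_2}
\newcommand{\St}{\mathbb{S}_2}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\eps}{\varepsilon}

\title{Invertible spectra of finite type via Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guchuan Li's criterion for an invertible
$K(2)$-local spectrum at a prime $p\geqslant 5$ to be of finite type. In
place of the Shimomura--Yabe computation, we show that the $p$-th power map
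deletes a nonzero $p$-adic digit of the weight without changing cohomology.
\end{abstract}

\maketitle

\section{Introduction}

A $K(n)$-local spectrum is \emph{of finite type} if each of its homotopy
groups is a finitely generated $\Zp$-module. Hovey and Strickland asked
whether the local sphere has this property \cite[Problem 16.2]{HS}, and a
recent preprint answers yes at all heights \cite{OAI}. Other invertible
spectra behave differently: at height $2$ and $p\geqslant5$, most of them
are not of finite type \cite[Section 15]{HS}. Li \cite{Li} determined
exactly which ones are.

To state his result, let $E$ be Morava $E$-theory of height $2$, and let
$Pic^0_{K(2)}$ be the group of invertible $K(2)$-local spectra with
$E$-homology in even degrees. Every invertible spectrum lies in this group
up to suspension. Sending $X$ to the class of $E_0X/p$ defines
\[
e\colon Pic^0_{K(2)}\longrightarrow H^1(\G,(E_0/p)^\times)\cong
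\fZ:=\lim_n\Z/p^n(p^2-1),\qquad e(S^2)=1.
\]

\begin{thm}[{Li \cite[Theorem 4.22]{Li}}]\label{main}
Let $p\geqslant5$ and $X\in Pic^0_{K(2)}$. Write
\[
e(X)=a_0+(p^2-1)x,\qquad x=\sum_{i\geqslant1}a_ip^{i-1}\in\Zp,
\]
with $0\leqslant a_0<p^2-1$ and $0\leqslant a_i<p$ for $i\geqslant1$. Then
$X$ is of finite type if and only if $a_i=0$ for all large $i$ or
$a_i\neq0$ for all large $i$.
\end{thm}

Li's proof starts from the complete list of $v_1$-Bockstein differentials
for the Moore spectrum, due to Shimomura and Yabe \cite{Sh,SY} and
reorganized by Behrens \cite{Be}. It then follows each family of generators
through an inverse limit. The list has recently been derived again from the
Devinatz--Hopkins formulas \cite{M11}. We know of no earlier proof of
Theorem~\ref{main} that avoids it.

\begin{que}
Can the condition on digits be seen without computing the cohomology?
\end{que}

We show that it can. The problem is to decide when $H^*(\Gamma,N_x)$ is
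finite, where $\Gamma$ is the stabilizer group modulo its center and $N_x$
is a free $E_0/p$-module of rank one. The main point
(Corollary~\ref{digit}) is that the $p$-th power map gives isomorphisms
\[
H^*(\Gamma,N_x)\cong H^*(\Gamma,N_{px+i}),\qquad 1\leqslant i\leqslant p-1.
\]
Each direction of the theorem follows from this by a short induction. The
isomorphisms rest on the vanishing of the cohomology of one
three-dimensional representation, and on a derivation that contracts the
cokernel of Frobenius.

We quote three general results: the Lubin--Tate description of the action
on $E_*$, the descent spectral sequence, and Poincar\'e duality for $p$-adic
Lie groups. The identification of $H^1(\G,(E_0/p)^\times)$ with $\fZ$ serves
only to define $e$. We assume no Bockstein differentials, nor even the
cohomology of $E_*/(p,v_1)$.

Section~\ref{sec:pic} describes the group and its action.
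Section~\ref{sec:red} turns the theorem into a statement about group
cohomology, which is proved in Section~\ref{sec:comp}.
Section~\ref{sec:ex} gives examples.

We fix $p\geqslant5$ and put $k=\F_{p^2}$ and $q=p+1$. Spectra are
$K(2)$-local, $E_*X$ is completed homology, and group cohomology is
continuous.

\subsection*{Acknowledgments}
Several ideas are borrowed. The reduction modulo $p$ follows \cite{Dev,Li},
and dividing by the center is a method of Goerss, Henn, Karamanov and
Mahowald (see \cite{Be}). Building invariants by taking $p$-th powers and
correcting them goes back to Miller, Ravenel and Wilson \cite{MRW}, whose
elements reappear in Lemma~\ref{invariants}. That each Bockstein
differential determines the next in this way is also stressed in
\cite{M11}, and Frobenius and Cartier operators are central to the
treatment of integer weights in \cite{OAI}. Lemma~\ref{form} is the mod $p$
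Kodaira--Spencer isomorphism of \cite{GH}; our proof adapts the
construction of the canonical differential used in $p$-descent on elliptic
curves \cite{Vo,Br}. The derivation is a local form of the theta operator
on modular forms modulo $p$ \cite{Ka}. Lemma~\ref{block} repackages the
shortest of Shimomura's differentials, using Dwyer's description of Massey
products by unipotent matrices \cite{Dw}. Proposition~\ref{frob} was
suggested by the acyclicity of the kernel of $\psi$ in the theory of
$(\varphi,\Gamma)$-modules \cite{He}.

\section{The Picard group and the stabilizer group at primes
$p\geqslant5$}\label{sec:pic}

We recall the action on $E_*$ from \cite{DH95}; see also
\cite[Section 4]{HKM}. Write $E_0=W(k)[[u]]$, where $u$ is the parameter
usually called $u_1$, and put $R=E_0/p=k[[u]]$. The universal deformation
of the Honda formal group law is the $p$-typical law $F$ with
\begin{equation}\label{pseries}
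[p]_F(T)=pT+_FuT^p+_FT^{p^2}.
\end{equation}
The automorphism group of the Honda law is $\St=\mathcal O^\times$, where
$\mathcal O=W(k)\oplus W(k)S$ is the maximal order in the quaternion
division algebra over $\mathbb Q_p$, and $S(T)=T^p$ satisfies $S^2=p$. We
have $\G=\St\rtimes\mathrm{Gal}(k/\F_p)$.

Each $g\in\St$ acts on $E_0$ and lifts to an isomorphism
$f_g\colon gF\to F$. It multiplies the standard generator of
$E_{-2}=E_0S^2$ by $f_g'(0)$. Let $t_g\in R^\times$ be the reduction of
$f'_g(0)$. Comparing the leading terms of the $p$-series modulo $p$ gives
\begin{equation}\label{gu}
g(u)=t_g^{p-1}u\quad\text{in }R.
\end{equation}
A Teichm\"uller element $\omega\in k^\times$ has $t_\omega=\omega$. A
central element $z\in\Zp^\times$ has $t_z=z\bmod p$.

The group $R^\times=k^\times\times(1+uR)$ is a $\fZ$-module. For
$\kappa\in\fZ$, let $R(\kappa)$ be $R$ with the action
$r\mapsto t_g^\kappa\,g(r)$. By the definition of $e$, we have
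$E_0X/p\cong R(e(X))$. Hence, as $\St$-modules,
\begin{equation}\label{morava}
E_{2n}(X/p)\cong R(e(X)-n),\qquad E_{2n+1}(X/p)=0.
\end{equation}

\subsection*{The group $\Gamma$}
Let $P_i$ be the group of elements of $1+S^i\mathcal O$ of reduced norm
$1$. Put $P=P_1$, and let $C=k^\times/\F_p^\times$, a cyclic group of order
$q$. Since $p$ is odd,
\[
\Gamma:=\St/\Zp^\times=P\rtimes C,\qquad
\St/\mu_{p-1}\cong\Gamma\times(1+p\Zp).
\]
Define a homomorphism $c\colon P\to k$ by $c(g)=-\beta^p$ if
$g\equiv1+\beta S \bmod S^2$.

\begin{lem}\label{group}
The group $P$ is torsion free, and $c$ identifies its Frattini quotient
with $k$. For $g,h\in P$, the commutator $[g,[g,h]]$ is a $p$-th power in
$P$.
\end{lem}

\begin{proof}
The valuation of $S$ is $1/2>1/(p-1)$, so the logarithm maps $P_i$
bijectively onto the elements of trace zero in $S^i\mathcal O$. It follows
that $P$ is torsion free, $P/P_2\cong k$, $P_2/P_3$ has order $p$, and
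$P_3$ is the set of $p$-th powers in $P$. We have
$[P_i,P_j]\subset P_{i+j}$, which gives the last assertion. Finally,
\[
[1+\beta S,1+\gamma S]\equiv1+(\beta\gamma^p-\beta^p\gamma)S^2 \bmod S^3,
\]
so commutators generate $P_2/P_3$. Thus $P_2$ is the Frattini subgroup.
\end{proof}

From now on $H^*(M)$ means $H^*(\Gamma,M)$. By theorems of Lazard
\cite[V.2.5.8]{La} and Serre \cite{Se}, a compact $p$-adic Lie group with
no element of order $p$ is a Poincar\'e duality group of the same
dimension, with orientation character the determinant of the adjoint
representation. For $\Gamma$ the dimension is $3$ and the character is
trivial. So for a finite $k[\Gamma]$-module $M$, the groups $H^s(M)$ are
finite, they vanish for $s>3$, and
\begin{equation}\label{duality}
H^s(M)\cong H^{3-s}(M^*)^*.
\end{equation}
By finiteness, $H^*(\lim M_n)=\lim H^*(M_n)$ for any tower of surjections
of finite $k[\Gamma]$-modules.

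\subsection*{Construction of a differential form}

\begin{lem}\label{form}
There is a series $\eps=1-u^q+\cdots\in\F_p[[u^q]]$ such that, for all
$g\in P$,
\[
g\Bigl(\eps\,\frac{du}{u}\Bigr)=t_g^{-q}\,\eps\,\frac{du}{u}.
\]
Moreover $g(u)\equiv u+c(g)u^2 \bmod u^3$.
\end{lem}

\begin{proof}
Let $\ell(T)\,dT=d\log_F(T)$ be the invariant differential of $F$. Apply
$\log_F$ to \eqref{pseries}, differentiate, divide by $p$, and reduce
modulo $p$. This gives $\ell(T)=1+uT^{p-1}\ell(uT^p)$ over $R$, so
\[
\ell(T)=\sum_{n\geqslant0}(uT^{p-1})^{(p^n-1)/(p-1)}.
\]
We work modulo $p$ for the rest of the proof. For a power series $h$ over
$R$, let $h^{(p)}$ be obtained by raising its coefficients to the $p$-th
power. Embed $R$ in $k[[y]]$ by $u=-y^{p-1}$, and define
\[
\eps=\ell^{(p)}(y)=\sum_{n\geqslant0}(-u^q)^{(p^n-1)/(p-1)}.
\]

We have $[p]_F(T)=V(T^p)$, where $V(Y)=uY+_FY^p$. Since $[-1]_F(T)=-T$,
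the zeros of $V$ in $yk[[y]]$ are the solutions of $uY=-Y^p$. These form
the set $\F_p\,y$.

Fix $g\in P$ and write $f=f_g$ and $t=t_g\in1+uR$. By \eqref{gu} we may
extend $g$ to $k[[y]]$ by $gy=ty$. Since $f$ commutes with the $p$-series,
$f\circ gV=V\circ f^{(p)}$. Therefore $f^{(p)}(gy)$ is a zero of $V$. Since
$f$ lifts $g$, we also have
\[
f^{(p)}(gy)\equiv ty-c(g)y^p \bmod y^{p+1}.
\]
Together these force
\begin{equation}\label{point}
f^{(p)}(gy)=y
\end{equation}
and $t\equiv1-c(g)u \bmod u^2$. Now \eqref{gu} gives the formula for
$g(u)$.

Invariance of the differential says that
$\ell(f(T))f'(T)=t\,(g\ell)(T)$. Raise the coefficients to the $p$-th power
and substitute $T=gy$ to get
\[
\eps\cdot(f^{(p)})'(gy)=t^p\,g(\eps).
\]
The coefficients of $f^{(p)}$ are killed by $d$, so differentiating
\eqref{point} gives $dy=(f^{(p)})'(gy)\,d(gy)$. Hence
$\eps\,dy=t^p\,g(\eps\,dy)$. To finish, divide by $y=t^{-1}gy$ and use
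$dy/y=-du/u$.
\end{proof}

\section{Reduction modulo $p$ to group cohomology}\label{sec:red}

Let $A=\lim_n\Z/p^nq=\Zp\times\Z/q$. Multiplication by $q$ embeds $\Zp$ in
$A$, and multiplication by $p-1$ embeds $A$ in $\fZ$.

\begin{defn}
For $a\in A$, let $L_a=R((p-1)a)$, and write $u^a$ for its generator. For
$x\in\Zp$, let $N_x=L_{qx+2}$.
\end{defn}

The center acts trivially, so these are $\Gamma$-modules. By \eqref{gu},
$g(u^a)=(g(u)/u)^au^a$. Thus $L_a$ is the fractional ideal $u^aR$ when $a$
is an integer, and in general we may identify $L_{a+1}$ with $uL_a$. Put
$k_a=L_a/L_{a+1}$. On this line $P$ acts trivially and $\omega\in C$ acts
by $\omega^{(p-1)a}$. We call this character of $C$ \emph{weight} $a$; it
depends only on $a$ modulo $q$. Lemma~\ref{form} gives
\begin{equation}\label{first}
g(u^a)\equiv u^a+a\,c(g)\,u^{a+1} \bmod L_{a+2}\qquad(g\in P).
\end{equation}

\begin{prop}\label{reduce}
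Let $e(X)=a_0+(p^2-1)x$ with $a_0\in\Z$ and $x\in\Zp$. Then $X$ is of
finite type if and only if $H^*(N_x)$ is finite. This condition is
unchanged when an integer is added to $x$.
\end{prop}

\begin{proof}
Consider the exact sequences
\[
0\to(\pi_jX)/p\to\pi_j(X/p)\to(\pi_{j-1}X)[p]\to0.
\]
If $X$ is of finite type, then every $\pi_j(X/p)$ is finite. Conversely,
suppose $\pi_j(X/p)$ is finite. The group $\pi_jX$ is Ext-$p$-complete
because $X$ is $p$-complete. Choose a map $\Zp^r\to\pi_jX$ that is onto
modulo $p$. Its cokernel is Ext-$p$-complete and $p$-divisible, hence zero.
So $X$ is of finite type exactly when every $\pi_j(X/p)$ is finite.

Since $E_*(X/p)$ is finitely generated over $E_*$, there is a strongly
convergent spectral sequence (\cite[Appendix A]{DH04},
\cite[Theorem 4.3]{BH})
\[
E_2^{s,j}=H^s(\G,E_j(X/p))\Longrightarrow\pi_{j-s}(X/p).
\]
By Galois descent, $k\otimes_{\F_p}E_2^{s,j}=H^s(\St,E_j(X/p))$. The
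central subgroup $\mu_{p-1}$ acts on $R(\kappa)$ by the $\kappa$-th power.
So \eqref{morava} shows that $E_2^{s,j}=0$ unless $j=2a_0-2(p-1)m$ with
$m\in\Z$. In that case the coefficient module is $L_{qx+m}$. The factor
$1+p\Zp$ acts trivially on it, so
\[
k\otimes_{\F_p}E_2^{s,j}\cong H^s(L_{qx+m})\oplus H^{s-1}(L_{qx+m}).
\]
This vanishes for $s>4$, while a nonzero $d_r$ would need
$r\geqslant2p-1$. The spectral sequence therefore collapses, and $X$ is of
finite type exactly when $H^*(L_{qx+m})$ is finite for all $m\in\Z$. Since
each $H^*(k_a)$ is finite, finiteness for one $m$ implies it for all $m$.
\end{proof}

\section{Finiteness of $H^*(N_x)$}\label{sec:comp}

We call $M$ \emph{acyclic} if $H^s(M)=0$ for all $s\geqslant0$. A map is an
\emph{$H^*$-isomorphism} if it induces an isomorphism on $H^*$.

\begin{lem}\label{block}
\leavevmode
\begin{enumerate}
\item The space $H^*(k_a)$ has dimension $2$ if $a\equiv0,\pm1 \bmod q$,
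and is zero otherwise.
\item If $x\not\equiv0,1 \bmod p$, then $L_{qx-1}/L_{qx+2}$ and
$N_{x-1}/N_x$ are acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $H^s(k_a)=(H^s(P,k)\otimes k_a)^C$. The line $H^0(P,k)$ has
weight $0$. By Lemma~\ref{group}, $H^1(P,k)$ has basis $c,c^p$. These have
weights $-1$ and $1$, because
$\omega^{-1}(1+\beta S)\omega=1+\omega^{p-1}\beta S$. This determines
$H^0(k_a)$ and $H^1(k_a)$, and \eqref{duality} gives the rest.

(2) By (1), it suffices to treat $M=L_{qx-1}/L_{qx+2}$. The exponents
$qx-1$ and $qx$ are nonzero modulo $p$. So by \eqref{first}, rescaling the
monomials gives a basis $m_{-1},m_0,m_1$, with $m_i$ of weight $i$, on
which $g\in P$ acts by
\[
gm_{-1}\in m_{-1}+c(g)m_0+km_1,\qquad gm_0=m_0+c(g)m_1,\qquad gm_1=m_1.
\]
The dual $M^*$ has a basis of the same kind, namely
$m_1^*,-m_0^*,m_{-1}^*$. By \eqref{duality}, it is enough to prove
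$H^0=H^1=0$ for every module with such a basis.

The vectors of weight $0$ are the multiples of $m_0$, so $H^0(M)=0$. Let
$M'=km_0+km_1$. Its connecting map $H^0(k_0)\to H^1(k_1)$ is onto, and
$H^1(k_0)=0$, so $H^1(M')=0$. Hence $H^1(M)$ injects into $H^1(k_{-1})$,
which is spanned by $c^pm_{-1}$.

Suppose $H^1(M)\neq0$. Then some cocycle $\xi\colon P\to M$ lifts
$c^pm_{-1}$. Setting $gm_{-2}=m_{-2}+\xi(g)$ makes $P$ act on
$km_{-2}\oplus M$ by unipotent $4\times4$ matrices. Since $p\geqslant5$,
all $p$-th powers act trivially. By Lemma~\ref{group}, so does every
$[g,[g,h]]$.

On the other hand, let $D_g$ be the part of the matrix of $g$ that raises
the index by one. Its entries are $c(g)^p,c(g),c(g)$. The element
$[g,[g,h]]$ acts by
\[
1+D_g^2D_h-2D_gD_hD_g+D_hD_g^2.
\]
Choose $g$ and $h$ with $c(g)=1$ and $c(h)=z\notin\F_p$. Then this matrix
sends $m_{-2}$ to $m_{-2}+(z^p-z)m_1\neq m_{-2}$, a contradiction.
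\end{proof}

The Frobenius map $\varphi\colon L_a\to L_{pa}$ is defined by
$\varphi(u^af)=u^{pa}f^p$. It is additive, injective and
$\Gamma$-equivariant. The next statement is the heart of the proof.

\begin{prop}\label{frob}
If $a\equiv2 \bmod q$, then $\varphi\colon L_a\to L_{pa}$ is an
$H^*$-isomorphism.
\end{prop}

\begin{proof}
For any $a\in A$, let $B_a=L_{pa}/\varphi(L_a)$. It is a free
$k[[u^p]]$-module on the monomials $u^{pa+i}$ with
$1\leqslant i\leqslant p-1$, and $B_{a+n}=u^{pn}B_a$ for $n\geqslant0$. We
must show that $B_a$ is acyclic when $a\equiv2 \bmod q$.

\smallskip
\emph{Step 1: if $a\equiv2 \bmod q$, the inclusion $B_{a+1}\subset B_a$ is
an $H^*$-isomorphism.}
Its cokernel is $L_{pa+1}/L_{pa+p}$. Write $a=qx+2$, so that
$pa+1=q(px+2)-1$. Then $L_{pa+1}/L_{pa+4}$ is acyclic by
Lemma~\ref{block}(2). The remaining composition factors are
$k_2,\dots,k_{p-3}$, which are acyclic by Lemma~\ref{block}(1).

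\smallskip
\emph{Step 2: a derivation.}
Let $\sigma=(-2/(p-1),\,1)\in\Zp\times\Z/q=A$. Then
$1+p\sigma=(-q/(p-1),\,0)$. So $u^{1+p\sigma}$ is fixed by $C$, and
$g\in P$ multiplies it by $t_g^{-q}$. By Lemma~\ref{form}, the form
$\eps\,du/u$ transforms in the same way. The map
\[
u^{pa}f\longmapsto u^{pa}\,df
=u^{pa}\,\eps^{-1}uf'\cdot\eps\,\frac{du}u
\]
is equivariant, because $\Gamma$ multiplies $u^{pa}$ by $p$-th powers.
Replacing $\eps\,du/u$ by $u^{1+p\sigma}$, we obtain an equivariant
$k[[u^p]]$-linear map
\[
\theta\colon B_a\to B_{a+\sigma},\qquad
\theta(u^{pa}f)=u^{p(a+\sigma)}\,\eps^{-1}u^2f'.
\]
These maps commute with the inclusions $B_{a+1}\subset B_a$.

\smallskip
\emph{Step 3: if $a\equiv2 \bmod q$, then $\theta$ is an
$H^*$-isomorphism.}
Put $b=a+\sigma$, so that $b\equiv3 \bmod q$. In $B_b$ consider
\[
w_1=u^{pb}\,\frac{\eps^{-1}-1}{u^p},\qquad
w_i=u^{pb+i}\eps^{-1}\quad(2\leqslant i\leqslant p-1).
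\]
Since $\eps^{-1}=1+u^{p+1}+\cdots$ is a series in $u^q$, each $w_i$ has
weight $pb+i$ and is congruent to $u^{pb+i}$ modulo $u^pB_b$. So the $w_i$
form a basis of $B_b$ over $k[[u^p]]$. Using $u^{pb+p}=0$ in $B_b$, we find
\[
\theta(u^{pa+i})=i\,w_{i+1}\quad(1\leqslant i\leqslant p-2),\qquad
\theta(u^{pa+p-1})=-u^{2p}w_1.
\]
Thus $\theta$ is injective, and its cokernel has $k$-basis $w_1,u^pw_1$.
These vectors have weights $-2$ and $-3$, so the composition factors of the
cokernel are $k_{-2}$ and $k_{-3}$. Both are acyclic because $q\geqslant6$.

\smallskip
\emph{Step 4: iteration.}
For every $a\equiv2 \bmod q$, Steps 1 and 3 show that the composite
\[
B_a\xrightarrow{\ \theta\ }B_{a+\sigma}\subset B_{a+\sigma-1}
\]
is an $H^*$-isomorphism, and again $a+\sigma-1\equiv2 \bmod q$. Composing
$n$ such maps gives an $H^*$-isomorphism
\[
B_{a-n(\sigma-1)}\xrightarrow{\ \theta^n\ }B_{a+n}\subset B_a.
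\]
Hence $H^*(B_a)\to H^*(B_a/B_{a+n})$ is zero for all $n$. Since
$H^*(B_a)=\lim_nH^*(B_a/B_{a+n})$, the module $B_a$ is acyclic.
\end{proof}

\begin{cor}\label{digit}
For $x\in\Zp$ and $1\leqslant i\leqslant p-1$, both maps
\[
N_x\xrightarrow{\ \varphi\ }N_{px+1}\hookleftarrow N_{px+i}
\]
are $H^*$-isomorphisms.
\end{cor}

\begin{proof}
The first map is the $H^*$-isomorphism $N_x\to L_{pqx+2p}$ of
Proposition~\ref{frob}, followed by the inclusion into
$L_{pqx+p+3}=N_{px+1}$. The cokernel of this inclusion has the acyclic
composition factors $k_2,\dots,k_{p-2}$. For the second map, apply
Lemma~\ref{block}(2) to $px+2,\dots,px+i$.
\end{proof}

\subsection*{Nonzero digits}

\begin{thm}\label{finite}
If no $p$-adic digit of $x$ is zero, then $\dim_kH^*(N_x)\leqslant6$.
\end{thm}

\begin{proof}
Let $z\in\Zp$, let $m\geqslant0$ be an integer, and let
$1\leqslant i\leqslant p-1$. Corollary~\ref{digit} for $z$ and $z+m$,
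together with the five lemma, shows that
\[
\dim H^*(N_{pz+i}/N_{pz+i+pm})=\dim H^*(N_z/N_{z+m}).
\]
Write $x=r+p^nx_n$ with $0\leqslant r<p^n$. Removing the $n$ digits of $r$
one at a time gives
\[
\dim H^*(N_x/N_{x+p^n})=\dim H^*(N_{x_n}/N_{x_n+1}).
\]
The module on the right has one composition factor of each weight, so this
dimension is at most $6$ by Lemma~\ref{block}(1). The bound passes to the
inverse limit over $n$, which is $H^*(N_x)$.
\end{proof}

\subsection*{Zero digits}

\begin{lem}\label{invariants}
Let $n\geqslant0$ and $b\in p^{n+1}\Zp$. Then $L_{qb}/N_{b+p^n-1}$ contains
a $\Gamma$-invariant with leading term $u^{qb}$.
\end{lem}

\begin{proof}
For $n=0$ the module is $L_{qb}/L_{qb+2}$, where $u^{qb}$ is invariant by
\eqref{first}. Suppose we have an invariant for $(n,b)$, and put
$z=b+p^n-1$. Applying $\varphi$ gives an invariant of $L_{qpb}/N_{pz+1}$
with leading term $u^{qpb}$. By Corollary~\ref{digit}, the module
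$N_{pz+1}/N_{pz+p-1}$ is acyclic, so this lifts to an invariant of
$L_{qpb}/N_{pz+p-1}$. As $pz+p-1=pb+p^{n+1}-1$, this is the statement for
$(n+1,pb)$.
\end{proof}

\begin{thm}\label{infinite}
If $x$ has infinitely many zero digits and infinitely many nonzero digits,
then $H^1(N_x)$ is infinite.
\end{thm}

\begin{proof}
We first show that $\dim H^0(L_a)\leqslant1$ for every $a\in A$. An
invariant of $k((u))$ lies in $L_{pj}$ for some integer
$j\equiv2 \bmod q$, so by Proposition~\ref{frob} it is the $p$-th power of
an invariant. Repeating this, it is a $p^n$-th power for all $n$, and so
lies in $k$. The claim follows, since the ratio of two nonzero invariants
of $L_a$ is an invariant of $k((u))$.

Suppose the coefficient of $p^n$ in $x$ is zero. Then $x=b+r_n$ with
$b\in p^{n+1}\Zp$ and $0\leqslant r_n\leqslant p^n-1$, so
\[
N_{b+p^n-1}\subset N_x\subset L_{qb+2}.
\]
By Lemma~\ref{invariants}, $L_{q(x-r_n)}/N_x$ has an invariant with leading
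term $u^{q(x-r_n)}$. There are infinitely many such $n$, and
$r_n\to\infty$ because $x$ has infinitely many nonzero digits. Invariants
with distinct leading exponents are linearly independent. Therefore
$\dim H^0(L_{q(x-r)}/N_x)\to\infty$ as $r\to\infty$. The exact sequence
\[
H^0(L_{q(x-r)})\to H^0(L_{q(x-r)}/N_x)\to H^1(N_x)
\]
now shows that $H^1(N_x)$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $a_i\neq0$ for all large $i$, then $x$ differs by an integer from a
$p$-adic integer with no zero digit. The same holds if $a_i=0$ for all
large $i$, since then $x$ is an integer and every digit of $-1$ is $p-1$.
In both cases $X$ is of finite type, by Theorem~\ref{finite} and
Proposition~\ref{reduce}. In the remaining case $X$ is not of finite type,
by Theorem~\ref{infinite} and Proposition~\ref{reduce}.
\end{proof}

\section{Examples}\label{sec:ex}

The three examples of \cite[Section 5]{Li}, from which we take the values
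of $e$, correspond to periodic points of the map that deletes a digit.

\begin{enumerate}
\item The sphere has $x=0$, an integer translate of $-1$. The point $-1$ is
fixed by deleting the digit $p-1$. So Theorem~\ref{finite} shows that
$L_{K(2)}S^0$ is of finite type, with no computation of its homotopy
groups.
\item The determinant sphere has $x=1+p+p^2+\cdots$, which is fixed by
deleting the digit $1$. It is of finite type, and so is its double
suspension, the Gross--Hopkins dual of the sphere.
\item The torsion element $S^{2\gamma}$, where $\gamma=\lim_np^{2n}\in\fZ$,
has $x=1+p^2+p^4+\cdots$. Each zero digit contributes a new invariant in
the proof of Theorem~\ref{infinite}, and $S^{2\gamma}$ is not of finite
type.
\end{enumerate}

\end{document}
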